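\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\word}{{\rm wd}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Then}{{\underline{Then}}}

\title{Three cardinal models and weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah asked whether the two cardinal theorems of Chang and of Vaught
can be merged into a three cardinal theorem, at least under $V=L$.
We give a negative answer. There is a first order sentence which, in
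$L$, has a model of type $(\lambda^+,\lambda,\aleph_0)$ for a regular
uncountable $\lambda$ exactly when $\lambda$ is not weakly compact.
From an inaccessible cardinal we get a counterexample at
$(\aleph_2,\aleph_1,\aleph_0)$ under GCH, which also answers a question
of Friedman and Golshani. Finally, we prove a version of the transfer
from a strongly compact cardinal and a morass.
\end{abstract}

\maketitle

\section{Introduction}

Two of the classical transfer theorems deal with opposite situations.
Chang \cite{Ch} proved that $(\lambda^+,\lambda)\to(\mu^+,\mu)$ whenever
$\mu=\mu^{<\mu}$, and Jensen \cite{Jn} showed that in $L$ this is true
for singular $\mu$ as well. Vaught \cite{Va} proved that
$(\lambda,\kappa)\to(\mu,\kappa_1)$ for all $\mu\geq\kappa_1$, provided
that $\lambda\geq\beth_\omega(\kappa)$. So a gap of one cardinal can be
moved, and a very wide gap can be changed at will.

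Can we do both things in the same model? Shelah raised this in
\cite[Question 1.8]{Sh:702}, in a discussion of whether more
$n$-cardinal theorems follow from cardinal arithmetic. He repeated it
in \cite[Question 5.2]{Sh:604}, suggesting that one may have to assume
$V=L$. The proposed theorem is:
\begin{enumerate}
\item[$\boxplus$] If $\lambda^{\beth_\omega(\kappa)}=\lambda$ and
$\mu=\mu^{<\mu}>\kappa_1$, then
$(\lambda^+,\lambda,\kappa)\to(\mu^+,\mu,\kappa_1)$.
\end{enumerate}

We prove that under $V=L$ the statement $\boxplus$ fails at every weakly
compact $\mu$. In fact, we compute in $L$ all the triples
$(\lambda^+,\lambda,\kappa)$ in which a certain sentence has a model.
The computation shows also that Jensen's theorem for singular $\mu$ has
no such three cardinal version, and this part needs no large cardinals.

Without $V=L$, an inaccessible cardinal is enough to make $\boxplus$
fail at $\mu=\aleph_1$, together with GCH. In the same model the gap two
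transfer fails, although every successor cardinal carries a Kurepa tree.
Recall that Silver \cite{Si} violated the gap two transfer by removing
the Kurepa trees. Jensen violated it while keeping the Kurepa
hypothesis, starting from a Mahlo cardinal (see \cite[\S4]{FG}).
Friedman and Golshani ask there whether an inaccessible suffices, and
our model shows that it does.

The paper is arranged as follows. Section 2 contains the definitions,
and the facts about morasses that we quote. Section 3 is devoted to the
theorem in $L$, and Section 4 to the counterexample at $\aleph_1$.
In Section 5 we prove a positive theorem, in which a strongly compact
cardinal takes the place of $\beth_\omega(\kappa)$.

Here is the idea. Silver's sentence describes a tree with many branches
and small levels. When the smallest predicate is far below the middle
one, we have no way to say that the levels are small, since an auxiliary
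predicate may become as large as the middle one in the new model.
But one feature of the tree does survive. If $\mu=\mu^{<\mu}$, then a
tree with $\mu$ nodes and $\mu^+$ branches has height of cofinality
$\mu$. So we use the smallest predicate for something else, namely for
specializing the bounded parts of the tree. In $L$ this can be done at
each successor cardinal. At a weakly compact cardinal the specializing
functions can be glued together, and then the tree has too few branches.

\section{Definitions}

The letters $\kappa,\kappa_1,\lambda,\mu$ denote infinite cardinals.
Every vocabulary contains two unary predicates $P$ and $Q$.

\begin{definition}
\label{types}
A model $M$ has type $(\lambda_2,\lambda_1,\lambda_0)$ if
$\|M\|=\lambda_2$, $|Q^M|=\lambda_1$ and $|P^M|=\lambda_0$. It has type
$(\lambda_2,\lambda_0)$ if $\|M\|=\lambda_2$ and $|P^M|=\lambda_0$.
An arrow between two types means that every countable first order theory
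with a model of the first type has a model of the second.
\end{definition}

For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level,
$T\rest\alpha$ for the union of the levels below $\alpha$, and
$u\rest\alpha$ for the node of level $\alpha$ which is $\leq u$.
A branch is always a cofinal branch.

\begin{definition}
\label{trees}
Let $T$ be a tree.
\begin{enumerate}
\item[(a)] A function $s:T\to\kappa$ weakly specializes $T$ if
$\{u\geq t:s(u)=s(t)\}$ is a chain for every $t\in T$.
\item[(b)] $T$ is locally $\kappa$-special if for every $\alpha$ below
its height, $T\rest\alpha$ is weakly specialized by a function into
$\kappa$.
\item[(c)] $T$ is $\kappa$-tight if there are a linear order $\prec$ on
each level, and a function $w:\bigcup_\alpha(T_\alpha\times T_\alpha)
\to\kappa$, with the following property. If
$\alpha\leq\beta\leq\gamma$, $u\in T_\beta$, $u',v\in T_\gamma$,
$u\rest\alpha=u'\rest\alpha\prec v\rest\alpha$ and
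$$
w(u\rest\alpha,v\rest\alpha)=w(u,v\rest\beta)=w(u',v),
$$
then $u\leq u'$.
\end{enumerate}
\end{definition}

Clause (a) is due to Baumgartner \cite{Ba}, who used it for bounding the
number of branches. We translate (b) and (c) into first order logic.
Think of the elements of the model as branches, and of $N(x,i)$ as the
node of $x$ at level $i$.

\begin{definition}
\label{sentences}
The variables $i,j,k,l$ range over a unary predicate $I$. The sentences
$\psi$ and $\varphi$ both say:
\begin{enumerate}
\item[(a)] $I\subseteq Q$ is nonempty and linearly ordered by $<$ with
no last element, and $N(x,i)\in Q$.
\item[(b)] If $i<j$ and $N(x,j)=N(y,j)$, then $N(x,i)=N(y,i)$.
\item[(c)] If $x\neq y$, then $N(x,i)\neq N(y,i)$ for some $i$.
\end{enumerate}
The sentence $\psi$ has a ternary function $S$ with values in $P$, and
it says also:
\begin{enumerate}
\item[(d)] If $i\leq j\leq k<l$, $N(x,i)=N(y,i)$ and
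$$S(l,i,N(x,i))=S(l,j,N(x,j))=S(l,k,N(y,k)),$$
then $N(x,j)=N(y,j)$.
\end{enumerate}
The sentence $\varphi$ has a ternary function $W$ with values in $P$,
and a ternary relation which gives for each $i$ a linear order $\prec_i$
of $Q$. In place of (d), it says:
\begin{enumerate}
\item[(e)] If $i\leq j\leq k$, $N(x,i)=N(y,i)\prec_i N(z,i)$, and the
three elements $W(i,N(x,i),N(z,i))$, $W(j,N(x,j),N(z,j))$ and
$W(k,N(y,k),N(z,k))$ are equal, then $N(x,j)=N(y,j)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{translate}
Let $\kappa\leq\lambda$. The sentence $\psi$ has a model of type
$(\lambda^+,\lambda,\kappa)$ iff there is a locally $\kappa$-special
tree, whose height is an infinite regular cardinal, with at most
$\lambda$ nodes and at least $\lambda^+$ branches. The same holds for
$\varphi$ and $\kappa$-tight trees.
\end{lemma}

\begin{proof}
Given a model $M$, choose an increasing cofinal sequence
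$\langle i_\alpha:\alpha<\rho\rangle$ in $I^M$, with $\rho$ regular.
Let $T_\alpha=\{(\alpha,N(x,i_\alpha)):x\in M\}$, and put
$(\alpha,N(x,i_\alpha))$ below $(\beta,N(x,i_\beta))$ when
$\alpha<\beta$. By (a) and (b), this is a tree of height $\rho$ with at
most $\lambda$ nodes. By (c), distinct elements of $M$ give distinct
branches. If (d) holds, then $(\alpha,a)\mapsto S(i_\beta,i_\alpha,a)$
weakly specializes $T\rest\beta$. If (e) holds, then the orders
$\prec_{i_\alpha}$ and the functions $W(i_\alpha,\cdot,\cdot)$ show that
$T$ is $\kappa$-tight.

Conversely, given a tree, let the universe be a set of $\lambda^+$
branches. Choose subsets $Q$ and $P$ of sizes $\lambda$ and $\kappa$.
Name the levels and the nodes by elements of $Q$, name the colors by
elements of $P$, and copy the witnesses from Definition \ref{trees}.
\end{proof}

Our trees come from Velleman's simplified morasses \cite{Ve1},
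\cite{Ve2}. As usual, we take them to be neat.

\begin{definition}
\label{morass}
Let $\lambda$ be regular and uncountable. A morass at $\lambda$ consists
of ordinals $\theta_\alpha$ for $\alpha\leq\lambda$, and sets
$\cF_{\alpha\beta}$ of increasing maps from $\theta_\alpha$ into
$\theta_\beta$ for $\alpha\leq\beta\leq\lambda$, such that:
\begin{enumerate}
\item[(a)] $\theta_0=1$, $\theta_\lambda=\lambda^+$ and
$\cF_{\alpha\alpha}=\{{\rm id}\}$. For $\alpha\leq\beta<\lambda$ we have
$0<\theta_\beta<\lambda$ and $|\cF_{\alpha\beta}|<\lambda$.
\item[(b)] $\cF_{\alpha\gamma}=\{f\circ g:f\in\cF_{\beta\gamma},
g\in\cF_{\alpha\beta}\}$ for $\alpha\leq\beta\leq\gamma$.
\item[(c)] $\cF_{\alpha,\alpha+1}=\{{\rm id},h_\alpha\}$, where for some
$\sigma_\alpha<\theta_\alpha$ the map $h_\alpha$ is the identity below
$\sigma_\alpha$ and $h_\alpha(\sigma_\alpha)\geq\theta_\alpha$.
\item[(d)] If $\beta\leq\lambda$ is a limit, $\alpha_0,\alpha_1<\beta$
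and $f_\ell\in\cF_{\alpha_\ell\beta}$, then there are $\gamma<\beta$
above $\alpha_0,\alpha_1$, and maps $f\in\cF_{\gamma\beta}$,
$g_\ell\in\cF_{\alpha_\ell\gamma}$, with $f_\ell=f\circ g_\ell$ for
$\ell<2$.
\item[(e)] $\theta_\beta=\bigcup\{\Rang(f):\alpha<\beta,
f\in\cF_{\alpha\beta}\}$ for $0<\beta\leq\lambda$.
\end{enumerate}
The morass has linear limits if for every limit $\alpha<\lambda$ there
is a sequence $\langle(\beta^\alpha_\xi,f^\alpha_\xi):\xi<\tau^\alpha
\rangle$, with $\beta^\alpha_\xi<\alpha$ and
$f^\alpha_\xi\in\cF_{\beta^\alpha_\xi\alpha}$, such that:
\begin{enumerate}
\item[(f)] If $\xi<\zeta<\tau^\alpha$, then
$\beta^\alpha_\xi<\beta^\alpha_\zeta$ and
$f^\alpha_\xi=f^\alpha_\zeta\circ g$ for some
$g\in\cF_{\beta^\alpha_\xi\beta^\alpha_\zeta}$.
\item[(g)] If $\beta<\alpha$ and $f\in\cF_{\beta\alpha}$, then for some
$\xi$ we have $\beta<\beta^\alpha_\xi$ and $f=f^\alpha_\xi\circ g$ with
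$g\in\cF_{\beta\beta^\alpha_\xi}$.
\item[(h)] If $\zeta<\tau^\alpha$ is a limit and
$\bar\alpha=\beta^\alpha_\zeta$, then $\bar\alpha$ is a limit,
$\tau^{\bar\alpha}=\zeta$, and for $\xi<\zeta$ we have
$\beta^{\bar\alpha}_\xi=\beta^\alpha_\xi$ and
$f^\alpha_\xi=f^\alpha_\zeta\circ f^{\bar\alpha}_\xi$.
\end{enumerate}
\end{definition}

\begin{fact}
\label{facts}
\begin{enumerate}
\item[(a)] {\rm (See \cite{Ve1}.)} In a morass, if
$f,f'\in\cF_{\alpha\beta}$ and $f(\nu)=f'(\nu')$, then $\nu=\nu'$ and
$f\rest\nu=f'\rest\nu$.
\item[(b)] {\rm (See \cite{De} and \cite{Ve1}.)} In $L$ there is a
morass at every regular uncountable cardinal, and a Kurepa tree at every
infinite successor cardinal.
\item[(c)] {\rm (Donder \cite{Do}.)} In $L$ there is a morass with
linear limits at every regular uncountable cardinal which is not weakly
compact.
\end{enumerate}
\end{fact}

Fix a morass at $\lambda$. By (b), (e) and induction on $\beta$, for
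$\alpha\leq\beta$ every $x<\theta_\beta$ has the form $f(\nu)$ with
$f\in\cF_{\alpha\beta}$. By Fact \ref{facts}(a) the ordinal $\nu$ is
unique, and we call it $\pi_{\alpha\beta}(x)$. The maps
$\pi_{\alpha\beta}:\theta_\beta\to\theta_\alpha$ are onto, and
$\pi_{\alpha\gamma}=\pi_{\alpha\beta}\circ\pi_{\beta\gamma}$.
From (b), (d) and (e) we get:
\begin{enumerate}
\item[$(*)$] If $\beta\leq\lambda$ is a limit and
$s\subseteq\theta_\beta$ is finite, then for all large enough
$\alpha<\beta$ there is $f\in\cF_{\alpha\beta}$ with
$s\subseteq\Rang(f)$.
\end{enumerate}
The tree of the morass has levels $\{\alpha\}\times\theta_\alpha$ for
$\alpha<\lambda$, with $(\alpha,\pi_{\alpha\beta}(x))\leq(\beta,x)$.
It has $\lambda$ nodes. By $(*)$, a node of limit level is determined by
its predecessors, and distinct elements of $\theta_\lambda$ give distinct
branches. So there are at least $\lambda^+$ branches.

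\section{The main theorem}

\begin{mclaim}
\label{main}
Assume:
\begin{enumerate}
\item[(a)] $V=L$.
\item[(b)] $\aleph_0\leq\kappa<\lambda$.
\end{enumerate}
\Then\ $\psi$ has a model of type $(\lambda^+,\lambda,\kappa)$ iff
either $\cf(\lambda)\leq\kappa^+$, or $\lambda$ is regular and not
weakly compact.
\end{mclaim}

We need two lemmas, and neither of them uses $V=L$. The first one
supplies the trees. Velleman \cite{Ve2} introduced linear limits with
constructions of a similar kind in mind, such as Kurepa trees with no
Aronszajn or Cantor subtrees.

\begin{lemma}
\label{special}
The tree of a morass with linear limits is locally $\aleph_0$-special.
\end{lemma}

\begin{proof}
Let $T$ be the tree, $\lambda$ its height, and $\alpha<\lambda$. Call
$D\subseteq T\rest(\alpha+1)$ a marking if it consists of nodes of
successor levels, and:
\begin{enumerate}
\item[$(*)_1$] Every node of $T\rest\alpha$ has at most one immediate
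successor outside $D$.
\item[$(*)_2$] For every $t\in T\rest(\alpha+1)$, the number
$s(t)=|\{u\in D:u\leq t\}|$ is finite.
\end{enumerate}
In this case $s$ weakly specializes $T\rest(\alpha+1)$. Indeed, let
$u,v\geq t$ be incomparable. The first level at which their predecessors
differ is a successor level above $t$. By $(*)_1$, one of these two
predecessors is in $D$. Hence $s(u)>s(t)$ or $s(v)>s(t)$.

So it suffices to build a marking $D_\alpha$ of $T\rest(\alpha+1)$, by
induction on $\alpha<\lambda$. Let $D_0=\emptyset$ and
$D_{\alpha+1}=D_\alpha\cup T_{\alpha+1}$.

Suppose that $\alpha$ is a limit, and let
$\langle(\beta_\xi,f_\xi):\xi<\tau\rangle$ be its sequence from
Definition \ref{morass}. Put $\beta_\tau=\alpha$ and $f_\tau={\rm id}$.
By (f), (g) and (h), the ordinal $\tau$ is a limit and
$\langle\beta_\xi:\xi\leq\tau\rangle$ is increasing and continuous.
For a node $t=(\beta_\xi,\nu)$ let $\hat t=(\alpha,f_\xi(\nu))$, so
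$t\leq\hat t$.

Let $u$ be a node of level $\gamma+1<\alpha$, and let
$u^-=u\rest\gamma$. If $\gamma<\beta_0$, put $u$ into $D_\alpha$ iff
$u\in D_{\beta_0}$. Otherwise, take $\xi$ with
$\beta_\xi\leq\gamma<\beta_{\xi+1}$, let $t=u\rest\beta_\xi$, and decide
as follows:
\begin{enumerate}
\item[(i)] If $u^-\leq\hat t$, then $u\in D_\alpha$ iff
$u\not\leq\hat t$.
\item[(ii)] If $u^-\not\leq\hat t$, then $u\in D_\alpha$ iff
$u\in D_{\beta_{\xi+1}}$.
\end{enumerate}
The rule that applies depends only on $u^-$, and each rule respects
$(*)_1$.

Every node of $T\rest\alpha$ has an extension in $T_\alpha$, so we check
$(*)_2$ for $x\in T_\alpha$. Write $x_\xi=x\rest\beta_\xi$. Only
finitely many nodes $\leq x_0$ are marked. For $\xi<\tau$, only finitely
many nodes in the interval $(x_\xi,x_{\xi+1}]$ are marked, since (i)
contributes at most one and the others belong to $D_{\beta_{\xi+1}}$.
Moreover:
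\begin{enumerate}
\item[$(*)_3$] If $x_{\xi+1}\leq\widehat{x_\xi}$, then no node of
$(x_\xi,x_{\xi+1}]$ is marked.
\end{enumerate}
Suppose that infinitely many of these intervals contain a marked node,
and let $\zeta\leq\tau$ be the supremum of the first $\omega$ such
indices. Write $x_\zeta=(\beta_\zeta,y)$. Clauses (e), (f), (g) at the
level $\beta_\zeta$ show that $y\in\Rang(f^{\beta_\zeta}_\xi)$ for all
large enough $\xi<\zeta$. For such $\xi$ we have
$y=f^{\beta_\zeta}_\xi(\nu)$, where $x_\xi=(\beta_\xi,\nu)$. By (h), or
trivially if $\zeta=\tau$,
$$
\widehat{x_\xi}=(\alpha,f_\xi(\nu))=(\alpha,f_\zeta(y))
\geq x_\zeta\geq x_{\xi+1}.
$$
Together with $(*)_3$, this contradicts the choice of $\zeta$.
\end{proof}

The second lemma bounds the number of branches. Its first part is a
pressing down argument, of the kind familiar from Silver's theorem on
singular cardinals.

\begin{lemma}
\label{few}
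Let $T$ be a locally $\kappa$-special tree of regular height
$\rho>\kappa^+$.
\begin{enumerate}
\item[(a)] $T$ has at most $|T|\cdot 2^\rho$ branches.
\item[(b)] If $\rho$ is weakly compact and $|T|=\rho$, then $T$ has at
most $\rho$ branches.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with Baumgartner's observation. Suppose that $\alpha\leq\rho$,
$\cf(\alpha)>\kappa$, and $s:T\rest\alpha\to\kappa$ is weakly
specializing. Let $b$ be a branch of $T$. Some color occurs cofinally in
$b\cap(T\rest\alpha)$, say the color of $t\in b$. The chain
$\{u\geq t:s(u)=s(t)\}$ contains a cofinal subset of
$b\cap(T\rest\alpha)$, so its downward closure is exactly
$b\cap(T\rest\alpha)$. Thus $s$ and $t$ determine $b\cap(T\rest\alpha)$.

(a) Fix weakly specializing functions $s_\alpha:T\rest\alpha\to\kappa$
for $\alpha<\rho$. Given a branch $b$, choose a node $t_\alpha$ as above
for each $\alpha<\rho$ of cofinality $\kappa^+$. By Fodor's lemma,
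$t_\alpha$ has a constant value $t$ on an unbounded set
$A\subseteq\rho$. The pair $(t,A)$ determines $b$.

(b) Enumerate $T$ as $\{t_\gamma:\gamma<\rho\}$, and let
$X_\gamma=\{t_\beta:\beta<\gamma\}$. Each $X_\gamma$ is included in some
$T\rest\alpha$ with $\alpha<\rho$. Consider the functions
$s_\alpha\rest X_\gamma$, where $X_\gamma\subseteq T\rest\alpha$,
ordered by inclusion. They form a tree of height $\rho$, whose levels
have size less than $\rho$. By the tree property it has a branch. The
union of this branch is a function $s:T\to\kappa$ which agrees, on any
three nodes, with some $s_\alpha$. So $s$ weakly specializes $T$, and
each branch of $T$ is determined by a single node.
\end{proof}

\begin{proof}[Proof of Main Claim \ref{main}]
We use Lemma \ref{translate} and GCH throughout.

\medskip\noindent
\underline{Case 1}: $\cf(\lambda)\leq\kappa^+$.

The tree ${}^{<\cf(\lambda)}\lambda$ has $\lambda$ nodes and $\lambda^+$
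branches. Each of its bounded parts has at most $\kappa$ levels, so we
can give a separate color to each level. Hence $\psi$ has a model of the
required type.

\medskip\noindent
\underline{Case 2}: $\lambda$ is regular and not weakly compact.

By Fact \ref{facts}(c) there is a morass with linear limits at
$\lambda$. By Lemma \ref{special}, its tree gives the required model.

\medskip\noindent
\underline{Case 3}: Neither of the above.

So $\cf(\lambda)>\kappa^+$, and $\lambda$ is singular or weakly compact.
Suppose that $T$ is a locally $\kappa$-special tree of regular height
$\rho$, with at most $\lambda$ nodes and at least $\lambda^+$ branches.
Then $\rho\leq\lambda<\lambda^\rho$, so
$\rho\geq\cf(\lambda)>\kappa^+$. By Lemma \ref{few}(a) we have
$2^\rho>\lambda$, so $\rho=\lambda$. Therefore $\lambda$ is regular,
hence weakly compact. This contradicts Lemma \ref{few}(b).
\end{proof}

\begin{corollary}
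\label{answer}
Assume $V=L$.
\begin{enumerate}
\item[(a)] If $\mu$ is weakly compact and $\kappa_1<\mu$, then
$$(\aleph_{\omega+2},\aleph_{\omega+1},\aleph_0)\not\to
(\mu^+,\mu,\kappa_1).$$
In particular, $\boxplus$ is false if there is a weakly compact
cardinal.
\item[(b)] $(\aleph_{\omega+2},\aleph_{\omega+1},\aleph_0)\not\to
(\aleph_{\omega_2+1},\aleph_{\omega_2},\aleph_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sentence $\psi$ witnesses both failures. The hypotheses of
$\boxplus$ hold in (a), since
$\aleph_{\omega+1}^{\beth_\omega}=\aleph_{\omega+1}$ under GCH, and
$\mu=\mu^{<\mu}$.
\end{proof}

\section{Small cardinals}

By Case 1 above, under CH the sentence $\psi$ has a model of type
$(\aleph_2,\aleph_1,\aleph_0)$. To get a counterexample at this triple,
we turn to $\varphi$.

\begin{theorem}
\label{small}
Assume that $V=L$ and $\delta$ is inaccessible. \Then\ there is a
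generic extension in which $\delta=\aleph_2$ and:
\begin{enumerate}
\item[(a)] GCH holds, and there is a Kurepa tree at every infinite
successor cardinal.
\item[(b)] $(\lambda^+,\lambda,\kappa)\not\to
(\aleph_2,\aleph_1,\aleph_0)$ for every regular $\lambda\geq\aleph_2$
and every $\kappa<\lambda$. In particular, $\boxplus$ fails at
$\mu=\aleph_1$.
\item[(c)] $(\aleph_3,\aleph_1)\not\to(\aleph_2,\aleph_0)$.
\end{enumerate}
\end{theorem}

The point is that it is hard to add a branch to a tight tree. Trees
which resist new branches are called sealed, see \cite{HM}. Giron and
Hayut \cite{GH} obtain sealed Kurepa trees in $L$, and also a model in
which Kurepa trees exist and none of them is sealed. Tightness is a
reason for such behavior which can be stated in first order logic.

\begin{lemma}
\label{tight}
The tree of any morass is $\aleph_0$-tight.
\end{lemma}

\begin{proof}
Identify the level $\beta$ with $\theta_\beta$, and let $\prec$ be the
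order of the ordinals. For $x,y<\theta_\beta$, let $K_\beta(x,y)$ be the
set of $\gamma<\beta$ such that no map in $\cF_{\gamma,\gamma+1}$ has
both $\pi_{\gamma+1,\beta}(x)$ and $\pi_{\gamma+1,\beta}(y)$ in its
range. For $\alpha\leq\beta$, clearly
$K_\beta(x,y)\cap\alpha=
K_\alpha(\pi_{\alpha\beta}(x),\pi_{\alpha\beta}(y))$. We claim:
\begin{enumerate}
\item[$\odot$] $K_\beta(x,y)\subseteq\alpha$ iff $x,y\in\Rang(f)$ for
some $f\in\cF_{\alpha\beta}$.
\end{enumerate}
From right to left, given $\gamma\in[\alpha,\beta)$, factor $f$ through
the levels $\gamma$ and $\gamma+1$. The other direction is by induction
on $\beta\geq\alpha$. If $\beta>\alpha$, there are
$\gamma\in[\alpha,\beta)$ and $f\in\cF_{\gamma\beta}$ with
$x,y\in\Rang(f)$. This follows from the definition of $K_\beta$ if
$\beta$ is a successor, and from $(*)$ if it is a limit. Now apply the
induction hypothesis to $f^{-1}(x)$ and $f^{-1}(y)$.

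By $\odot$ and $(*)$, the set $K_\beta(x,y)$ is bounded below every
limit ordinal $\leq\beta$. So it is finite, and we let
$w(x,y)=|K_\beta(x,y)|$.

Let $\alpha,\beta,\gamma,u,u',v$ be as in Definition \ref{trees}(c).
The equalities there say that $K_\beta(u,v\rest\beta)$ and
$K_\gamma(u',v)$ are included in $\alpha$. Hence so is
$K_\beta(u'\rest\beta,v\rest\beta)$. By $\odot$, there are
$f,f'\in\cF_{\alpha\beta}$ with $u,v\rest\beta\in\Rang(f)$ and
$u'\rest\beta,v\rest\beta\in\Rang(f')$. Both maps send $v\rest\alpha$ to
$v\rest\beta$, so by Fact \ref{facts}(a) they agree below
$v\rest\alpha$. Therefore
$u=f(u\rest\alpha)=f'(u'\rest\alpha)=u'\rest\beta$.
\end{proof}

\begin{lemma}
\label{sealed}
Let $T$ be an $\aleph_0$-tight tree of height $\omega_1$. If
$\mathbb R\times\mathbb R$ preserves $\omega_1$, then the forcing notion
$\mathbb R$ adds no branch to $T$.
\end{lemma}

\begin{proof}
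Suppose that $r$ forces $\dot b$ to be a new branch. Let $H_0\times H_1$
be generic with $(r,r)\in H_0\times H_1$, and let $b_0,b_1$ be the two
interpretations of $\dot b$. By mutual genericity, $b_0\notin V[H_1]$
and $b_1\notin V[H_0]$.

Write $b_\ell(\beta)$ for the node of $b_\ell$ at level $\beta$. Since
$\omega_1$ is preserved, there is an unbounded $A\subseteq\omega_1$ on
which $b_0(\beta)\neq b_1(\beta)$, and on which both
$w(b_0(\beta),b_1(\beta))$ and $w(b_1(\beta),b_0(\beta))$ are constant.
Let $\alpha=\min(A)$. By symmetry, assume $b_0(\alpha)\prec b_1(\alpha)$,
and let $n=w(b_0(\alpha),b_1(\alpha))$. The set
$$
X=\bigcup_{\beta\geq\alpha}
\{u\in T_\beta:u\geq b_0(\alpha),\ w(u,b_1(\beta))=n\}
$$
belongs to $V[H_1]$. By tightness it is a chain, and it contains
$b_0(\beta)$ for every $\beta\in A$. So $b_0$ is the downward closure of
$X$, and $b_0\in V[H_1]$. This is a contradiction.
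\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We combine the Levy collapse, as in \cite{Si}, with Stewart's forcing
for a Kurepa tree (see \cite{Je}).

Let $\mathbb S$ consist of the nonempty countable trees
$t\subseteq{}^{\leq\eta}2$, where $\eta<\omega_1$, which are closed
under initial segments and in which every node extends to the top level
$\eta$. The order is end extension. Let $T^*$ be the generic tree. For a
set $J\in L$, let $\mathbb Q_J$ be the product, with countable support,
of $J$ copies of $T^*$.

The pairs $(t,p)\in L$, where $p$ is a countable partial function from
$J$ into the top level of $t$, form a dense subset $\mathbb K_J$ of
$\mathbb S*\dot{\mathbb Q}_J$. It is $\sigma$-closed. Indeed, given
stronger and stronger conditions $(t_n,p_n)$ of increasing heights, we
add a top level to $\bigcup_n t_n$. We put into it the limits of the
sequences $p_n(j)$, and one cofinal branch through each node. If the
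heights are eventually constant, we just take the union of a tail of the
$p_n$.

Force with $\mathbb K_\delta\times\Col(\omega_1,{<}\delta)$. This
forcing is $\sigma$-closed and has size $\delta$. It is $\delta$-c.c.\
by the $\Delta$-system lemma, since two conditions with the same tree,
which agree on their common domain, are compatible. So $\omega_1$ and
the cofinalities $\geq\delta$ are preserved, $\delta$ becomes
$\aleph_2$, and GCH holds.

The levels of $T^*$ are countable, and by density the $\delta$ generic
branches are distinct. So $T^*$ is a Kurepa tree at $\aleph_1$. The tree
$({}^{<\delta}2)^L$ is a Kurepa tree at $\aleph_2$. At larger successor
cardinals the Kurepa trees of $L$ survive. This proves (a).

Next, we show that in the extension:
\begin{enumerate}
\item[$\odot_1$] An $\aleph_0$-tight tree $T$ of height and size
$\aleph_1$ has at most $\aleph_1$ branches.
\end{enumerate}
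Over $L[T^*]$ we have forced with a product, indexed by $\delta$. Code
$T$ and the witnesses to its tightness by a subset of $\omega_1$. By the
chain condition, they belong to the model $V'$ generated over $L[T^*]$
by the coordinates below some $\gamma<\delta$. In $V'$ the tree has
fewer than $\delta$ branches. The final model is an extension of $V'$ by
$$
\mathbb R=\mathbb Q_{[\gamma,\delta)}\times
\Col(\omega_1,[\gamma,\delta)).
$$
An extension of $V'$ by $\mathbb R\times\mathbb R$ is an extension of
$L$ by $\mathbb K_J\times\mathbb C$, for some $J$ and a product
$\mathbb C$ of three $\sigma$-closed collapses. So it preserves
$\omega_1$. By Lemma \ref{sealed}, applied in $V'$, all the branches of
$T$ are in $V'$. This gives $\odot_1$.

Under CH, a tree of height $\omega$ with at most $\aleph_1$ nodes has at
most $\aleph_1$ branches. So by $\odot_1$ and Lemma \ref{translate}, the
sentence $\varphi$ has no model of type $(\aleph_2,\aleph_1,\aleph_0)$.
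On the other hand, let $\lambda\geq\delta$ be regular. There is a morass
at $\lambda$ in $L$, and $\lambda^+=(\lambda^+)^L$. By Lemmas
\ref{tight} and \ref{translate}, the sentence $\varphi$ has a model of
type $(\lambda^+,\lambda,\kappa)$ for every $\kappa<\lambda$. This
proves (b).

For (c), add to $\varphi$ a linear order of the universe, and a binary
function which injects each of its proper initial segments
$\{y:y<x\}$ into $Q$. Add also a linear order of $Q$, with similar
injections into $P$. The new sentence has a model of type
$(\aleph_3,\aleph_2,\aleph_1)$, and all its models satisfy
$\|M\|\leq|Q^M|^+$ and $|Q^M|\leq|P^M|^+$. So a model of type
$(\aleph_2,\aleph_0)$ would have type $(\aleph_2,\aleph_1,\aleph_0)$,
and we saw that this is impossible.
\end{proof}

\section{A positive theorem}

In the main claim, the trouble came from colorings of small sets which
cannot be glued. A strongly compact cardinal between $\kappa$ and
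$\lambda$ removes this trouble.

\begin{theorem}
\label{positive}
Assume:
\begin{enumerate}
\item[(a)] $\delta$ is strongly compact, and
$\kappa<\delta\leq\lambda=\lambda^{<\delta}$.
\item[(b)] $\mu$ is regular and uncountable, and there is a morass at
$\mu$.
\item[(c)] $\aleph_0\leq\kappa_1\leq\mu$.
\end{enumerate}
\Then\ $(\lambda^+,\lambda,\kappa)\to(\mu^+,\mu,\kappa_1)$.
\end{theorem}

We use Shelah's method of identities \cite{Sh:8}, which reduces the
transfer to a statement about finite sets. Until the last step of the
proof, fix colorings $f:[\lambda^+]^{<\aleph_0}\to\lambda$ and
$g:[\lambda^+]^{<\aleph_0}\to 2^\kappa$, and let
$\xi^*=\beth_\omega(\kappa)<\delta$.

Let $s$ be a set of ordinals and $x\in s$. An increasing map $d$ on $s$
is a shift at $x$ if it is the identity below $x$, and $d(x)$ is above
all the elements of $s$. Suppose that $x\in t\subseteq s$, $t$ is finite
and $u\subseteq t\cup d[t]$. The place of $u$ over $t$ is the pair
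$(k,a)$, where $k=|t\cap x|$ and $a$ is the set of positions of the
elements of $u$ in the increasing enumeration of $t\cup d[t]$.

\begin{lemma}
\label{source}
There are decreasing stationary sets $E_\xi\subseteq\lambda^+$, colorings
$g_\xi$ of $[E_\xi]^{<\aleph_0}$ (for $\xi\leq\xi^*$), and functions
$\Gamma_\xi$ (for $\xi<\xi^*$), such that:
\begin{enumerate}
\item[(a)] $g_0\subseteq g$, and for $\xi<\zeta$ the value $g_\zeta(t)$
determines $g_\xi(t)$.
\item[(b)] If $s\subseteq E_{\xi+1}$ is finite and $x\in s$, then there
is a shift $d:s\to E_\xi$ at $x$ such that:
\begin{enumerate}
\item[(i)] $f(d[t])=f(t)$ and $g_\xi(d[t])=g_\xi(t)$ for all
$t\subseteq s$.
\item[(ii)] If $x\in t\subseteq s$, and $u\subseteq t\cup d[t]$ has
place $p$ over $t$, then $g_\xi(u)=\Gamma_\xi(g_{\xi+1}(t),p)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0=\{x<\lambda^+:\cf(x)\geq\delta\}$. Each $E_\xi$ will be the
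intersection of $E_0$ with a club, and each $g_\xi$ will have fewer than
$\delta$ colors. For a limit $\xi$, let $E_\xi=\bigcap_{\zeta<\xi}
E_\zeta$ and $g_\xi(t)=\langle g_\zeta(t):\zeta<\xi\rangle$. The number
of colors stays below $\delta$, as $\delta$ is inaccessible.

Suppose that $E_\xi$ and $g_\xi$ are given. The pattern of
$Y\in[E_\xi]^{<\delta}$ is its order type, together with the copies of
$f$ and $g_\xi$ on this order type. There are at most
$\lambda^{<\delta}=\lambda$ patterns. For a pattern $q$ and
$R\in[\lambda^+]^{<\delta}$, let $B(R,q)$ be the set of all $y$ such
that $y\in Y$ and $Y\cap y=R$, for some $Y\in[E_\xi]^{<\delta}$ of
pattern $q$. Below any fixed ordinal there are at most $\lambda$ sets
$R$. So there is a club $C$ such that if $x\in C$, $R$ is bounded in $x$
and $B(R,q)$ is bounded in $\lambda^+$, then $B(R,q)\subseteq x$. Put
$E_{\xi+1}=E_\xi\cap C$.

Let $x\in Y\in[E_{\xi+1}]^{<\delta}$, and let $q$ be the pattern of $Y$.
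The set $R=Y\cap x$ is bounded in $x$, and $x\in B(R,q)$. Hence $B(R,q)$
is unbounded. So we can choose a shift $d_{Y,x}:Y\to E_\xi$ at $x$ which
preserves $f$ and $g_\xi$.

Let $U$ be a fine $\delta$-complete ultrafilter on
$[E_{\xi+1}]^{<\delta}$. Let $t\subseteq E_{\xi+1}$ be finite, $x\in t$,
and let $p=(|t\cap x|,a)$ be a possible place. The $g_\xi$-color of the
subset of $t\cup d_{Y,x}[t]$ with place $p$ is constant for $U$-almost
all $Y$. Let $g_{\xi+1}(t)$ record $g_\xi(t)$ and these finitely many
constant values, and let $\Gamma_\xi(\cdot,p)$ read the value recorded
for $p$. Given $s$ and $x$ as in (b), choose $Y\supseteq s$ which gives
the constant value for all $t\subseteq s$ and all places. Then
$d=d_{Y,x}\rest s$ is as required.
\end{proof}

If $v$ is a value of $g_\zeta$ and $\xi\leq\zeta$, write $v|_\xi$ for
the value of $g_\xi$ that it determines. Extend $\Gamma_\xi$ arbitrarily
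to the remaining arguments, with values in $\Rang(g_\xi)$.

Now fix a morass at $\mu$. In what follows, a subset of $\theta_\beta$
is always taken together with its level $\beta$. For a finite nonempty
$s\subseteq\theta_\beta$, let $r(s)$ be the least $\alpha$ such that $s$
is included in the range of a map from $\cF_{\alpha\beta}$, and let
$$
F(s)=(r(s),\pi_{r(s)\beta}[s]).
$$
The function $F$ has at most $\mu$ values. Notice that:
\begin{enumerate}
\item[$\odot_2$] If $s$ is included in the range of a map from
$\cF_{\alpha\beta}$, then $F(s)=F(\pi_{\alpha\beta}[s])$.
\end{enumerate}
Indeed, composing maps gives $r(s)\leq r(\pi_{\alpha\beta}[s])$, and
factoring a witness for $r(s)$ through the level $\alpha$ gives the
reverse inequality.

By $(*)$ the ordinal $r(s)$ is not a limit, and $r(s)=0$ iff $|s|=1$.
By induction on $r(s)$ we define a finite sequence of places $\word(s)$,
the word of $s$, and a finite set $\lev(s)\subseteq r(s)$. If $|s|=1$,
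both are empty. If $r(s)=i+1$, let
$$
s^-=\pi_{i\beta}[s]\cup\{\sigma_i\}\subseteq\theta_i.
$$
The map $h_i$ is a shift at $\sigma_i$, and
$\pi_{i+1,\beta}[s]\subseteq s^-\cup h_i[s^-]$. Let $p$ be the place of
this set over $s^-$, and put
$$
\word(s)=\word(s^-)^\frown\langle p\rangle,\qquad
\lev(s)=\lev(s^-)\cup\{i\}.
$$
Both depend only on $F(s)$. There are countably many words, and
$\word(s)$ determines $|s|$.

Fix $x_*\in E_{\xi^*}$. For a word $\eta$, and a strictly decreasing
sequence $\bar\xi$ of ordinals below $\xi^*$ of the same length, define
a color $c(\eta,\bar\xi)$ by
$$
c(\emptyset,\emptyset)=g_{\xi^*}(\{x_*\}),\qquad
c(\eta^\frown\langle p\rangle,\bar\xi^\frown\langle\xi\rangle)=
\Gamma_\xi(c(\eta,\bar\xi)|_{\xi+1},p).
$$

\begin{claim}
\label{embed}
Let $s\subseteq\theta_\beta$ be finite and nonempty. Let
$i\mapsto\xi(i)$ be a strictly decreasing map from $\lev(s)$ into
$\xi^*$, and let $\zeta$ be its least value ($\zeta=\xi^*$ if $|s|=1$).
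\Then\ there is an increasing $e:s\to E_\zeta$ such that for all
nonempty $t,t'\subseteq s$:
\begin{enumerate}
\item[(a)] $F(t)=F(t')$ implies $f(e[t])=f(e[t'])$.
\item[(b)] $\lev(t)\subseteq\lev(s)$, and
$g_\zeta(e[t])=c(\word(t),\langle\xi(i):i\in\lev(t)\rangle)|_\zeta$.
\end{enumerate}
\end{claim}

\begin{proof}
By induction on $r(s)$. If $|s|=1$, send its element to $x_*$.
Otherwise let $r(s)=i+1$, so $\zeta=\xi(i)$. By $\odot_2$ we may assume
that $\beta=i+1$. The induction hypothesis gives a map $e^-$ on $s^-$,
and its range is included in $E_{\zeta+1}$. Apply Lemma \ref{source}(b)
to $\zeta$, $e^-[s^-]$ and $e^-(\sigma_i)$, getting a shift $d$.
For $y\in s^-$ put
$$
e(y)=e^-(y),\qquad e(h_i(y))=d(e^-(y)).
$$
This is a well defined increasing map on $s^-\cup h_i[s^-]$, which
includes $s$. Let $t\subseteq s$ be nonempty.

\medskip\noindent
\underline{Case 1}: $r(t)\leq i$.

Let $t_0=\pi_{i\beta}[t]\subseteq s^-$. Then $t$ is $t_0$ or $h_i[t_0]$,
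and $F(t)=F(t_0)$ by $\odot_2$. By Lemma \ref{source}(b)(i), the sets
$e[t]$ and $e^-[t_0]$ have the same colors under $f$ and $g_\zeta$.
So (b) follows from the induction hypothesis. So does (a), since any
$t'$ with $F(t')=F(t)$ falls under the same case.

\medskip\noindent
\underline{Case 2}: $r(t)=i+1$.

Here $F(t)=(i+1,t)$, so (a) is trivial. We have
$\sigma_i\in t^-\subseteq s^-$, hence $\lev(t)\subseteq\lev(s)$ by the
induction hypothesis. Let $p$ be the last entry of $\word(t)$. Then
$e[t]$ has place $p$ over $e^-[t^-]$, and by Lemma \ref{source}(b)(ii)
$$
g_\zeta(e[t])=\Gamma_\zeta(g_{\zeta+1}(e^-[t^-]),p).
$$
Now (b) follows from the induction hypothesis for $t^-$ and the
definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $M$ be a model of type $(\lambda^+,\lambda,\kappa)$ in a countable
vocabulary, with universe $\lambda^+$. Expand it by the order of the
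ordinals, by a binary function which injects each proper initial segment
into $Q^M$, and by Skolem functions.

For a finite $t\subseteq\lambda^+$, listed increasingly, consider the
elements $\tau(t,\bar a)$, where $\tau$ is a term and $\bar a$ is a
finite sequence from $P^M$. Let $f(t)$ record which of them lie in
$Q^M$, together with their values. Let $g(t)$ record the same for $P^M$.
Then $f$ has at most $\lambda^\kappa=\lambda$ colors, and $g$ has at most
$2^\kappa$. We claim:
\begin{enumerate}
\item[$\odot_3$] For every finite nonempty $s\subseteq\mu^+$ there is an
increasing $e:s\to\lambda^+$ such that, for nonempty $t,t'\subseteq s$,
$F(t)=F(t')$ implies $f(e[t])=f(e[t'])$, and $\word(t)=\word(t')$
implies $g(e[t])=g(e[t'])$.
\end{enumerate}
Indeed, the subsets of $s$ have finitely many words $\eta$, and each
function $\bar\xi\mapsto c(\eta,\bar\xi)|_0$ has at most $2^\kappa$
values. Since $\xi^*=\beth_\omega(\kappa)$, the Erd\H os--Rado theorem
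gives an infinite subset of $\xi^*$ on which all these functions are
constant. Choose the ordinals $\xi(i)$ from this set, and apply
Claim \ref{embed}.

Add to ${\rm Th}(M)$ distinct constants $b_x$ for $x<\mu^+$, and
$\kappa_1$ distinct constants in $P$. For every term $\tau$, every
finite sequence $\bar a$ of the latter constants, and all $t,t'$ with
$F(t)=F(t')$, add the axiom
$$
Q(\tau(\bar b_t,\bar a))\ \to\
\tau(\bar b_t,\bar a)=\tau(\bar b_{t'},\bar a).
$$
Here $\bar b_t$ lists the $b_x$ for $x\in t$, in the order of the
indices. Whenever $\word(t)=\word(t')$, add the same axiom with $P$ in
place of $Q$. By $\odot_3$, every finite part of this theory is
satisfiable in $M$.

Let $M'$ be the Skolem hull of the constants in a model of the whole
theory. Then $M'\equiv M$ and $\|M'\|=\mu^+$. There are countably many
words, so $|P^{M'}|=\kappa_1$. The function $F$ has at most $\mu$
values, so $|Q^{M'}|\leq\mu$. Finally, the order and the injections give
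$\mu^+\leq|Q^{M'}|^+$. So $M'$ has type $(\mu^+,\mu,\kappa_1)$.
\end{proof}

In $L$ every regular uncountable cardinal carries a morass. So by
Corollary \ref{answer}, assumption (a) of Theorem \ref{positive} cannot
be replaced by $\lambda^{\beth_\omega(\kappa)}=\lambda$.

Two restricted forms of $\boxplus$ are not decided here. We do not know
whether $\boxplus$ holds in $L$ for all the regular cardinals $\mu$
which are not weakly compact. We also do not know whether $\boxplus$ can
fail when there is no inaccessible cardinal in $L$.

\end{document}
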